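\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\nula}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{A Polynomial-Time Crossing Tverberg Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The crossing Tverberg theorem of Fulek, G\"artner, Kupavskii, Valtr and Wagner provides
Tverberg partitions in which the boundaries of the full-dimensional convex hulls meet
pairwise. Its proof repairs one nested pair of simplices at a time, and no efficient
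version was known, even an approximate one. We show that every Tverberg partition of
$n\ge(d+1)r+7d$ points in $\R^d$ into $r$ parts can be turned into a crossing one, with the
same Tverberg point and the same number of parts, in deterministic polynomial time. The
dimension is part of the input. Without the $7d$ spare points, this task is PPAD-hard.

Together with a recent algorithm for Tverberg partitions, this yields
$\lfloor n/(d+1)\rfloor-7$ vertex-disjoint, pairwise crossing simplices with a common point
in expected polynomial time, within $7$ of the optimum. We also show that the original
repair procedure can always be finished in at most $\min\{\binom n{d+1},(n+1)^{\sqrt n}\}$
steps. This gives the subexponential bound that Fulek et al.\ asked for, and a polynomial
one in every fixed dimension.
\end{abstract}

\section{Introduction and Results}

Tverberg proved the following generalization of Radon's theorem in 1966.

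\begin{theorem}[Tverberg~\cite{T66}]
Every set of at least $(d+1)(r-1)+1$ points in $\R^d$ has a partition into $r$ parts whose
convex hulls contain a common point $o$.
\end{theorem}

One speaks of a \emph{Tverberg partition} with \emph{Tverberg point} $o$. Throughout,
$d\ge2$, and $X$ is a set of $n$ points in $\R^d$, not necessarily in general position. Two
finite sets \emph{cross} if the boundaries in $\R^d$ of their convex hulls intersect. A
Tverberg partition is \emph{crossing} if any two parts with at least $d+1$ points cross.

\begin{theorem}[Fulek, G\"artner, Kupavskii, Valtr and Wagner~{\cite[Theorems 3, 6 and 8]{FGKVW}}]
\label{thm:old}
Every set of at least $(d+1)(r-1)+1$ points in $\R^d$ has a crossing Tverberg partition into
$r$ parts. Moreover, any Tverberg partition into parts of size at most $d+1$ can be replaced
by a crossing one with the same part sizes and the same Tverberg point.
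\end{theorem}

The proof rests on a \emph{fixing operation}. If two parts of size $d+1$ do not cross, their
union is split again into two crossing sets of size $d+1$ whose hulls contain $o$. Such a
split exists by a parity argument~\cite[Lemma 7]{FGKVW} (see also Hell~\cite{H08}), and a
lexicographic potential shows that the procedure ends. Neither argument is efficient. Fulek
et al.~\cite[Section 3.3]{FGKVW} ask whether crossing Tverberg partitions can be found in
polynomial time, and they identify two obstacles.

The first is to find any Tverberg partition. For a long time there were only approximation
algorithms~\cite{MS10,MW13,HZ} and an exact algorithm with running time $n^{O(d^2)}$
(see~\cite{HZ}). A recent preprint~\cite[Theorem 1.1]{Exact} removes this obstacle: it gives
a Las Vegas algorithm that finds a Tverberg partition of $(d+1)(r-1)+1$ rational points into
$r$ parts in expected polynomial time. Here and below, \emph{polynomial} refers to the binary
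length of the input, and neither $d$ nor $r$ is fixed.

The second obstacle is to make a given partition crossing. As pointed out in~\cite{FGKVW},
it arises even for approximate partitions, which have far fewer parts than Tverberg's theorem
allows. We are not aware of earlier progress on it. Our main result removes it, in
particular, for all $r\le n/(d+1)-7$.

\begin{theorem}\label{thm:main}
Let $X\subset\Q^d$ have at least $(d+1)r+7d$ points. Given a Tverberg partition of $X$ into
$r$ parts and a Tverberg point $o\in\Q^d$ for it, one can compute in deterministic polynomial
time
\begin{enumerate}
\item[(i)] $r$ disjoint, pairwise crossing $(d+1)$-element subsets of $X$ whose convex hulls
contain $o$, and
\item[(ii)] a crossing Tverberg partition of $X$ into $r$ parts that extends these subsets.
\end{enumerate}
\end{theorem}

A Tverberg point of a given partition can be found by linear programming. Running the
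algorithm of~\cite{Exact} first, we therefore obtain the following.

\begin{corollary}\label{cor:poly}
For $n\ge(d+1)r+7d$ points in $\Q^d$, a crossing Tverberg partition into $r$ parts can be
computed in expected polynomial time. In particular, for $n\ge 8(d+1)$ points in general
position, one can compute $\lfloor n/(d+1)\rfloor-7$ vertex-disjoint, pairwise crossing
simplices with a common point in expected polynomial time.
\end{corollary}

One would like to delete the term $7d$ from Theorem~\ref{thm:main}, since by
Theorem~\ref{thm:old} the required sets still exist. This is impossible unless all problems
in PPAD are solvable in polynomial time.

\begin{theorem}\label{thm:hard}
Given a Tverberg partition of $2(d+1)$ points in $\Q^d$ into two parts of size $d+1$, with
Tverberg point $\nula$, it is PPAD-hard to find a crossing Tverberg partition into two parts
with Tverberg point $\nula$.
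\end{theorem}

Thus a single fixing operation is already hard in high dimension, and our algorithm performs
none. Their number is nevertheless of interest: the problem that closes~\cite{FGKVW} asks
whether polynomially, or at least subexponentially, many of them always suffice. A simple
selection rule gives the following.

\begin{theorem}\label{thm:fix}
Every Tverberg partition of $n$ points in $\R^d$ into parts of size at most $d+1$ can be made
crossing by at most $\min\{\binom n{d+1},(n+1)^{\sqrt n}\}$ fixing operations. For fixed $d$
and rational input, these operations can be found in polynomial time.
\end{theorem}

If the Tverberg point may be chosen freely, the loss of seven simplices in
Corollary~\ref{cor:poly} can be avoided in subexponential time.

\begin{theorem}\label{thm:exact}
For $n\ge(d+1)r$ points in $\Q^d$, a crossing Tverberg partition into $r$ parts of size at
least $d+1$ can be computed in expected time $n^{O(\min\{d,r\})}\le2^{O(\sqrt n\log n)}$
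times a polynomial in the input length.
\end{theorem}

Only Corollary~\ref{cor:poly} and Theorem~\ref{thm:exact} depend on~\cite{Exact}.

\medskip
We now turn to the proof of Theorem~\ref{thm:main}. Translate $o$ to the origin. For a finite
set $T$, let $T^\circ$ be the interior of $\conv T$, and say that $T'$ is \emph{nested} in
$T$ if $T'\subset T^\circ$.

Two sets whose hulls $C,C'$ intersect cross if and only if neither is nested in the other.
Indeed, nested sets do not cross. Conversely, suppose that the boundaries are disjoint. As
$d\ge2$, the boundary of $C$ is connected, so it either lies in the interior of $C'$ or
misses $C'$. In the first case $C$ lies in the interior of $C'$, and in the second case $C'$
lies in the interior of $C$.

A \emph{block} is a $(d+1)$-element subset of $X$ whose convex hull contains $\nula$. By
Carath\'eodory's theorem, a set $W\subseteq X$ contains a block if and only if $|W|\ge d+1$
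and $\nula\in\conv W$. Finding such a block, and testing whether a point lies in a convex
hull or in its interior, takes polynomial time by linear programming.

If $T$ is a block and $x\in X\setminus T$, then there is a $y\in T$ such that
$T-y+x:=(T\setminus\{y\})\cup\{x\}$ is a block. This is clear if $x=\nula$, or if $\nula$ is
in the hull of $d$ points of $T$. Otherwise $\conv T$ is a $d$-simplex, and we keep a facet
through which the ray from $\nula$ in direction $-x$ leaves it. We say that we \emph{pivot}
$x$ into $T$, and that $y$ is \emph{released}. We will use the following observation several
times.
\begin{equation}\label{eq:shrink}
\text{If $T,T'$ are blocks, $T'\subset\conv T$ and $T'\cap T^\circ\ne\emptyset$, then }
|X\cap T'^{\,\circ}|<|X\cap T^\circ|.
\end{equation}
It holds because $T'^{\,\circ}\subseteq T^\circ$, while none of the $d+1$ points of $T'$ lies
in $T'^{\,\circ}$.

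Our plan is to choose blocks greedily, each crossing all blocks that could be chosen later.

\begin{lemma}\label{lem:safe}
If $Y\subseteq X$ contains a block, then one can find in polynomial time a block
$S\subseteq Y$ that crosses every block contained in $Y\setminus S$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of $\conv Y$. Take a block $S\subseteq Y$ with $v\in S$, pivoting $v$ in
if necessary. As long as $Y\cap S^\circ$ contains a block $P$, replace $S$ by the result of
pivoting $v$ into $P$. By~\eqref{eq:shrink}, this happens at most $n$ times. In the end no
block in $Y$ is nested in $S$. Since $v\in S$, the block $S$ is not nested in any block in
$Y$ either.
\end{proof}

Removing $S$ may destroy up to $d+1$ blocks of a disjoint family, so this lemma alone
guarantees only about $r/(d+1)$ crossing blocks. The next lemma is the heart of the paper.
It says that we can make up for every destroyed block, or else finish at once.

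\begin{lemma}\label{lem:key}
Given $k\ge1$ disjoint blocks and $6d$ further points of $X$, one can find among all these
points, in polynomial time, either $k+1$ disjoint blocks or $k$ disjoint, pairwise crossing
blocks.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reduce each part to at most $d+1$ points by Carath\'eodory's theorem, and fill it up with
unused points. This gives $r$ disjoint blocks. We maintain a number $k$ and $r-k$ disjoint
\emph{finished} blocks, and we write $Y$ for the set of points in no finished block. The
invariant is that we know $k$ disjoint blocks in $Y$, and that every finished block crosses
all other finished blocks and all blocks contained in $Y$. Note that $|Y|\ge(d+1)k+7d$.
Initially $k=r$, and if $k=0$ then (i) is proved.

Let $k\ge1$, and let $S=\{s_0,\dots,s_d\}$ be the block that Lemma~\ref{lem:safe} gives for
$Y$. Put $Y_i=Y\setminus\{s_0,\dots,s_{i-1}\}$. For $i=0,\dots,d$ in turn, suppose that we
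know $k$ disjoint blocks in $Y_i$. Since $|Y_i|\ge(d+1)k+6d$, we can apply
Lemma~\ref{lem:key} within $Y_i$. If it returns $k$ pairwise crossing blocks, then these and
the finished blocks satisfy (i), and we stop. If it returns $k+1$ disjoint blocks, then $k$
of them avoid $s_i$ and so lie in $Y_{i+1}$. If we never stop, we end up with $k$ disjoint
blocks in $Y\setminus S$. We then declare $S$ finished, forget one of these blocks, and
decrease $k$ by one. This restores the invariant. Lemma~\ref{lem:key} is used at most
$(d+1)r$ times, which proves (i).

For (ii), we add the remaining points one at a time, by the rule used in~\cite{FGKVW}. Let
$X_1,\dots,X_r$ be the current, pairwise crossing sets. Add the next point $p$ to a set
$X_j$ for which $\conv(X_j+p)$ is inclusion-minimal. Clearly $X_j+p$ is not nested in another
set. If some $X_i$ were nested in $X_j+p$, then $\conv(X_i+p)$ would be contained in
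$\conv(X_j+p)$ and would miss all its vertices other than $p$. This contradicts minimality.
\end{proof}

Lemma~\ref{lem:key} is proved in Section~\ref{sec:key}. Section~\ref{sec:disc} deals with
the situation without spare points and contains the proofs of
Theorems~\ref{thm:hard}, \ref{thm:fix} and~\ref{thm:exact}.

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

We first show that one spare point either makes all blocks cross, or can be exchanged for a
point in any prescribed closed halfspace bounded by a hyperplane through $\nula$. We then
choose the halfspaces so that the spare points soon surround the origin and form a new block.

\subsection{Passing a spare point through the blocks}

Moving a superfluous point from part to part is a familiar device in proofs of Tverberg's
theorem~\cite{T66,TV93}. We do this in an order that creates crossings.

\begin{lemma}\label{lem:cascade}
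Let $T_1,\dots,T_k$ be disjoint blocks, let $z\in X$ belong to none of them, and let
$u\in\Q^d\setminus\{\nula\}$. In polynomial time, one can repartition
$T_1\cup\dots\cup T_k\cup\{z\}$ into $k$ blocks and one point $y$ such that the blocks cross
pairwise or $\ip uy\le0$.
\end{lemma}

\begin{proof}
Call $\ip ux$ the \emph{height} of $x$, and let $\beta_i\le0$ be the least height of a point
of $T_i$. Number the blocks so that $\beta_1\le\dots\le\beta_k$. At any time one point is
\emph{free}: at first $z$, and later the point released by the most recent pivot. As soon as
the free point has height at most $0$, we stop and return it as $y$. Subject to this, we
perform the following stage for $j=1,\dots,k$.
\begin{enumerate}
\item[(a)] As long as the free point lies in $T_i^\circ$ for some $i<j$, pivot it into $T_i$
for the \emph{smallest} such $i$.
\item[(b)] Then pivot the free point into $T_j$.
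\end{enumerate}
Each block first undergoes one pivot of type (b), and afterwards only pivots of type (a).
The latter shrink its hull, and by~\eqref{eq:shrink} there are at most $n$ of them. So there
are at most $k(n+1)$ pivots in total.

Suppose that all free points, including the last one, had positive height. Let $i<j$. We show
that the final blocks $T_i$ and $T_j$ cross.

Only points of positive height have entered or left a block, so the least heights have not
changed. Hence $T_i$ has a point of height $\beta_i\le\beta_j$, whereas all points of
$T_j^\circ$ have height greater than $\beta_j$. Thus $T_i$ is not nested in $T_j$.

Now let $x$ be the last point that was pivoted into $T_j$; it still belongs to $T_j$. Under
either rule, we had $x\notin T_i^\circ$ at the time of this pivot. Stage $i$ was over by
then, so the hull of $T_i$ has only shrunk since. Thus $T_j$ is not nested in $T_i$.
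\end{proof}

\subsection{Two facts about inscribed ellipsoids}

We will use Lemma~\ref{lem:cascade} as the separation oracle in the method of inscribed
ellipsoids of Tarasov, Khachiyan and Erlikh~\cite{TKE}. Each call takes one spare point away
from us, so we must drop a constraint whenever we add one. The idea of keeping only $O(d)$
constraints in a cutting-plane method is due to Vaidya~\cite{V96}, who worked with a
different potential.

Let $\Ball$ be the unit ball, and normalize volume so that $\vol\Ball=1$. For a convex set
$K$ with nonempty interior, let $w(K)$ be the supremum of the volumes of ellipsoids in $K$.
For a polytope $K$ given by rational inequalities, an ellipsoid $x+M\Ball\subseteq K$ with
rational $x,M$ and volume at least $0.999\,w(K)$ can be computed in polynomial
time~\cite{TKE,KT93}.

The first fact is a version of the basic estimate of~\cite{TKE} with a weaker constant. We
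include the short proof.

\begin{lemma}\label{lem:cut}
Let $E,E'$ be ellipsoids in a convex body $K$ such that the center of $E$ is not an interior
point of $E'$. Then $\vol E\cdot\vol E'\le\frac89\,w(K)^2$.
\end{lemma}

\begin{proof}
After an affine transformation, $E=-b+D^{-1}\Ball$ and $E'=b+D\Ball$, where $D$ is diagonal
with positive diagonal entries. We have to show that $w(K)^2\ge9/8$. Let $t$ be the least
diagonal entry of $D$. The hypothesis says that $|2D^{-1}b|\ge1$, so $|b|\ge t/2$.

First, $K\supseteq\frac12(E+E')\supseteq\frac12(D+D^{-1})\Ball$, which gives
$w(K)^2\ge\frac14(t+1/t)^2$. This settles the case $t^2\le1/2$. Second, the support function
$h$ of $K$ satisfies
\[
h(x)+\ip bx\ge|D^{-1}x|\qquad\text{and}\qquad h(x)-\ip bx\ge|Dx|.
\]
Hence $h(x)\ge0$ and $h(x)^2-\ip bx^2\ge|D^{-1}x|\,|Dx|\ge|x|^2$. Thus $K$ contains
$(I+bb^T)^{1/2}\Ball$, and $w(K)^2\ge1+|b|^2\ge1+t^2/4$. This settles the case $t^2\ge1/2$.
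\end{proof}

\begin{lemma}\label{lem:drop}
Let $K\subset\R^d$ be a full-dimensional polytope, given as the intersection of a finite list
of halfspaces. Among any $6d$ members of the list, there is one whose deletion leaves an
intersection $K'$ with $w(K')\le1.118\,w(K)$.
\end{lemma}

\begin{proof}
We may assume that $\Ball$ is the largest ellipsoid in $K$. Write the halfspaces as
$\ip{a_i}x\le b_i$ with $|a_i|=1$. By John's theorem~\cite{J48,B92}, there are $c_i\ge0$,
with $c_i=0$ unless $b_i=1$, such that
\[
\sum_ic_ia_i=\nula\qquad\text{and}\qquad\sum_ic_ia_ia_i^T=I.
\]
Taking traces gives $\sum_ic_i=d$. So one of the $6d$ given indices, say $j$, has
$c_j\le1/6$. We delete this halfspace and redistribute its weight. Put
\[
t=\frac{c_j}{1-c_j}\le\frac15,\qquad\gamma_i=\ip{a_i}{a_j},\qquad
c_i'=c_i(1+t\gamma_i)\ge0\quad(i\ne j).
\]
We have $c_j(1+t\gamma_j)=t$, $\sum_ic_i\gamma_i=0$ and $\sum_ic_i\gamma_ia_i=a_j$. With
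$C=\sum_ic_i\gamma_ia_ia_i^T$, it follows that
\[
\sum_{i\ne j}c_i'=d-t,\qquad\sum_{i\ne j}c_i'a_i=\nula,\qquad
N:=\sum_{i\ne j}c_i'a_ia_i^T=I+t\,(C-a_ja_j^T).
\]

We bound $\det N$ from below. Since $\gamma_i\gamma_l\le(\gamma_i^2+\gamma_l^2)/2$, the
Frobenius norm of $C$ satisfies
\[
\|C\|_F^2=\sum_{i,l}c_ic_l\gamma_i\gamma_l\ip{a_i}{a_l}^2
\le\sum_ic_i\gamma_i^2\sum_lc_l\ip{a_i}{a_l}^2=\sum_ic_i\gamma_i^2=1.
\]
Hence $\|N-I\|_F\le2t\le\rho:=2/5$. The eigenvalues $\mu_1,\dots,\mu_d$ of $N-I$ therefore
satisfy $\sum\mu_l^2\le\rho^2$, and also $\sum\mu_l=-t$. In particular, $N$ is positive
definite. For $|\mu|\le\rho$,
\[
\mu-\ln(1+\mu)=\sum_{m\ge2}\frac{(-\mu)^m}m\le\frac{\mu^2}{\rho^2}\,\kappa,
\qquad\text{where}\quad\kappa=\sum_{m\ge2}\frac{\rho^m}m=\ln\frac53-\frac25.
\]
Summing over the eigenvalues gives $\det N\ge e^{-t-\kappa}$.

Now let $x+M\Ball\subseteq K'$, with $M$ symmetric and positive definite. Whenever $c_i'>0$,
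we have $\ip{a_i}x+\ip{a_i}{Ma_i}\le b_i=1$. Multiplying by $c_i'$ and summing gives
$\tr(MN)\le d-t$. The eigenvalues of $MN$ are positive, so the inequality of arithmetic and
geometric means yields $\det M\det N\le(1-t/d)^d\le e^{-t}$. Thus
$\det M\le e^\kappa=\frac53e^{-2/5}<1.118$.
\end{proof}

\subsection{Assembling a new block}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For $Z\subseteq X$ with $\nula\notin\conv Z$, the polytope
\[
K(Z)=\{u\in[-1,1]^d:\ \ip uz\ge0\text{ for all }z\in Z\}
\]
is full-dimensional. Write $w(Z)$ for $w(K(Z))$.

We maintain a partition of the given points into $k$ blocks and a set $Z$ of $6d$ spare
points. If $\nula\in\conv Z$, then $Z$ contains a further block, and we are done. Otherwise
we perform the following round.
\begin{enumerate}
\item For every $z\in Z$, compute an ellipsoid $E_z\subseteq K(Z-z)$ of volume at least
$0.999\,w(Z-z)$. Select the $z$ for which $\vol E_z$ is least, and let $u$ be the center of
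$E_z$. Then $u\ne\nula$, because $\ip u{z'}>0$ for $z'\in Z-z$.
\item Apply Lemma~\ref{lem:cascade} to the blocks, $z$ and $u$. If the new blocks cross
pairwise, we are done. If not, we obtain a point $y$ with $\ip uy\le0$, and we continue with
the new blocks and with $Z'=Z-z+y$.
\end{enumerate}
The vector $u$ is computed afresh from input points in every round, so the numbers do not
grow, and each round takes polynomial time.

By Lemma~\ref{lem:drop}, some $z^*\in Z$ has $w(Z-z^*)\le1.118\,w(Z)$. Our choice of $z$ gives
\[
0.999\,w(Z-z)\le\vol E_z\le\vol E_{z^*}\le1.118\,w(Z).
\]
Suppose that another round follows, so that $\nula\notin\conv Z'$. Then $y\ne\nula$, and $u$
is not an interior point of $K(Z')\subseteq K(Z-z)$. Apply Lemma~\ref{lem:cut} in $K(Z-z)$
to $E_z$ and the largest ellipsoid in $K(Z')$. This yields
\[
w(Z')\le\frac89\cdot\frac{w(Z-z)^2}{\vol E_z}\le\frac89\cdot\frac{w(Z-z)}{0.999}
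\le\frac89\cdot\frac{1.118}{0.999^2}\,w(Z)<0.996\,w(Z).
\]

It remains to bound the range of $w$. Since $K(Z)\subseteq\sqrt d\,\Ball$, we have
$w(Z)\le d^{d/2}$. After scaling, the points of $X$ have integer coordinates of absolute
value at most $2^L$, where $L$ is polynomial in the input length. If $\nula\notin\conv Z$,
the system $\ip uz\ge1$ ($z\in Z$) is feasible. By Cramer's rule, it has a solution $u_0$
whose coordinates are at most $\Delta=d!\,2^{dL}$ in absolute value. The ball of radius
$1/(d2^L)$ around $u_0$ satisfies all the inequalities $\ip uz\ge0$, and after scaling by
$1/(2\Delta)$ it lies in $K(Z)$. So $w(Z)\ge(2\Delta d2^L)^{-d}$, and there are only
$O(d^2(L+\log d))$ rounds.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Hardness without spare points}

We reduce from finding a Nash equilibrium of a bimatrix game, which is
PPAD-complete~\cite{CDT09}. Meunier and Sarrabezolles~\cite{MS18} used the same problem to
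show that finding a second colorful simplex is hard. We have no colors, and use two sets of
slack vectors instead.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We may assume that the payoff matrices $A,B$ are $m\times m$ with positive integer entries.
Let $H$ be their largest entry, and put $\Lambda=mH+2$ and $d=2m$. In $\R^m\times\R^m$,
define for $i=1,\dots,m$
\[
a_i=(e_i,B^Te_i),\qquad b_i=(Ae_i,e_i),\qquad s_i=(e_i,\nula),\qquad t_i=(\nula,e_i),
\]
and let $p=-(\one,\Lambda\one)$ and $q=-(\Lambda\one,\one)$. A nonnegative linear dependency
among these vectors, with coefficients $x_i,y_i,\sigma_i,\tau_i,\alpha,\beta$ in this order,
is a nonzero nonnegative solution of
\begin{equation}\label{eq:game}
x+Ay+\sigma=(\alpha+\Lambda\beta)\one,\qquad B^Tx+y+\tau=(\Lambda\alpha+\beta)\one.
\end{equation}

Let $T$ consist of $p$ and all $a_i,t_i$, and let $T'$ consist of $q$ and all $b_i,s_i$. The
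vectors $a_i,t_i$ form a basis, and $-p$ has the positive coordinates $x=\one$,
$\tau=\Lambda\one-B^T\one$ in it. So $T$ spans a simplex with $\nula$ in its interior, and by
symmetry so does $T'$. Compute a rational $\varepsilon>0$ such that $\varepsilon T$ is nested
in $T'$. Our instance is the partition $\{\varepsilon T,T'\}$. The factor $\varepsilon$ does
not affect which subsets contain $\nula$ in their hull, so we suppress it from now on.

A crossing Tverberg partition with Tverberg point $\nula$ yields, by linear programming, two
dependencies with disjoint supports. Every dependency has $\alpha+\beta>0$. After scaling,
one of the two therefore has $(\alpha,\beta)=(1,0)$, and the other, which we write with
primes, has $(\alpha',\beta')=(0,1)$. For the former, the first equation
of~\eqref{eq:game} shows that all entries of $x$ and $y$ are at most $1$, and then the second
equation forces all entries of $\tau$ to be positive. Symmetrically, all entries of $\sigma'$
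are positive. As the supports are disjoint, $\sigma=\tau'=\nula$, and
\[
x+Ay=\one,\qquad B^Tx'+y'=\one,\qquad x_ix_i'=y_iy_i'=0\quad(i=1,\dots,m).
\]
If one of $y,x'$ is zero, these conditions give $y=x'=\nula$ and $x=y'=\one$. The supports
are then $T$ and $T'$, so the partition is the given one, which is not crossing. Hence $x'$
and $y$ are nonzero. Moreover, $x'$ is supported on maximal entries of $Ay$, and $y$ is
supported on maximal entries of $B^Tx'$. After normalization, $(x',y)$ is a Nash equilibrium.
\end{proof}

\subsection{The number of fixing operations}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
We consider only the parts of size $d+1$, and we let $s$ be their number. If some part is
nested in another, then it is nested in one whose hull is inclusion-maximal. We always fix a
pair $P\subset Q^\circ$ in which $\conv Q$ is inclusion-maximal.

The two new parts lie in $\conv Q$. Neither of them equals $Q$, because they cross each
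other. So each misses a vertex of the simplex $\conv Q$. The hull of an untouched part does
not contain $Q$ either: by maximality it would equal $\conv Q$, and the part would share its
vertices with $Q$. Thus, after the operation, no part has a hull containing $Q$. This stays
true forever, since every new hull lies in an old one. So no set plays the role of $Q$ twice,
and there are at most $\binom n{d+1}$ operations.

For the second bound, we use the potential from~\cite{FGKVW}. List the numbers
$|X\cap T^\circ|$ of the $s$ parts $T$ in nonincreasing order. By~\eqref{eq:shrink}, both new
parts have a smaller number than $Q$, so the list decreases lexicographically. Hence there
are at most $(n+1)^s$ operations. As $s(d+1)\le n$, one of $s$ and $d+1$ is at most
$\sqrt n$, and the bound $(n+1)^{\sqrt n}$ follows.

Finally, each operation can be found by trying at most $4^{d+1}$ splits. The total time is
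$n^{O(d)}$ times a polynomial in the input length.
\end{proof}

\subsection{The optimal number of parts}

For Theorem~\ref{thm:exact} we need two further ways of using spare points.

\begin{lemma}\label{lem:few}
Any $k\ge1$ disjoint blocks and $k-1$ spare points can be repartitioned into $k$ pairwise
crossing blocks and $k-1$ spare points, in time $n^{O(k)}$ times a polynomial.
\end{lemma}

\begin{proof}
Let $k\ge2$, and let $v$ be a vertex of the hull of all the points involved. After at most
one pivot, $v$ belongs to a block $S$. Set one spare point $z$ aside, and repeat the
following round.

Recursively make the other $k-1$ blocks cross, using the other $k-2$ spare points. Since
$v\in S$, we are done unless one of these blocks, say $P$, is nested in $S$. There are two
cases.
\begin{enumerate}
\item Suppose that $S-v+z$ is a block. Pivot $v$ into $P$. The result is the new $S$, the
released point is the new $z$, and the old set $S-v+z$ takes the place of $P$.
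\item Otherwise, pivot $z$ into $P$. The released point lies in $S^\circ$ and is the new $z$.
If $S-v+z$ is now a block, end the round. If not, pivot $z$ into $S$. This releases a point
other than $v$, which is the new $z$.
\end{enumerate}
By~\eqref{eq:shrink}, each change of $S$ decreases $|X\cap S^\circ|$. A round that ends
without changing $S$ is followed by the last round or by one in case~1. So there are at most
$2n+2$ rounds, and the time bound follows by induction.
\end{proof}

\begin{lemma}\label{lem:push}
Any $k$ disjoint, pairwise crossing blocks and one spare point can be repartitioned in
polynomial time into $k$ pairwise crossing blocks and one point that lies in the interior of
none of their hulls.
\end{lemma}

\begin{proof}
Let $x$ be the spare point, and consider the ray from $\nula$ in direction $-x$ (any ray from
$\nula$ if $x=\nula$). Among the blocks $T$ with $x\in T^\circ$, choose one whose hull
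extends farthest along the ray, say up to the point $p$. Pivot $x$ into $T$, keeping a facet
that contains $p$. The new hull lies in the old one, so no block is nested in the new block.
The new hull contains $x$ and $p$, and by the choice of $T$ no other hull has both in its
interior. So the blocks still cross. Repeat with the released point for as long as possible.
By~\eqref{eq:shrink}, there are at most $kn$ pivots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We may assume that $n=(d+1)r$, since further points can be added as in the proof of
Theorem~\ref{thm:main}(ii). Using~\cite{Exact}, compute a Tverberg partition of
$(d+1)(r-1)+1$ of the points into $r$ parts. Move a Tverberg point to $\nula$, and reduce
every part to at most $d+1$ points. At least $d$ points are unused.

If $r>d+1$, fill the parts up to blocks and apply the algorithm from the proof of
Theorem~\ref{thm:fix}.

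If $r\le d+1$, there are enough unused points to make the parts of size $d+1$ cross by
Lemma~\ref{lem:few}. Then fill every other part up to size $d$, which leaves one spare point
for each such part $G$. For each $G$ in turn, apply Lemma~\ref{lem:push} to the current
blocks and this spare point, and add the resulting point $x$ to $G$. Because of $x$, the
block $G+x$ is nested in no other block. No block is nested in $G+x$ either, since
$\nula\in\conv G$ is not an interior point of its hull. So we end with $r$ pairwise crossing
blocks.
\end{proof}

We have not tried to optimize the constant $7$, and two questions remain open. The first is
whether the optimal number of parts can be reached in polynomial time when both $d$ and $r$
grow. By Theorem~\ref{thm:hard}, such an algorithm can hardly be expected to keep an
arbitrary given Tverberg point. The proof above shows that, for $n\ge(d+1)r$, it would be
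enough to prove Theorem~\ref{thm:main} with $d$ spare points in place of $7d$. The second
question is whether the number of fixing operations can be bounded by a polynomial in $n$
whose degree does not depend on $d$.

\begin{thebibliography}{99}
\bibitem{B92} K.~Ball. Ellipsoids of maximal volume in convex bodies.
\emph{Geom. Dedicata} 41:241--250, 1992.
\bibitem{CDT09} X.~Chen, X.~Deng and S.-H.~Teng. Settling the complexity of computing
two-player Nash equilibria. \emph{J. ACM} 56(3), Article 14, 2009.
\bibitem{Exact} \emph{Exact Tverberg partitions and colorful Carath\'eodory in polynomial
time}. Preprint, arXiv:2612.17339, 2026.
\bibitem{FGKVW} R.~Fulek, B.~G\"artner, A.~Kupavskii, P.~Valtr and U.~Wagner. The crossing
Tverberg theorem. \emph{Proc. SoCG 2019}, LIPIcs 129, 38:1--38:13; arXiv:1812.04911. Journal
version: \emph{Discrete Comput. Geom.} 72:831--848, 2024. Numbering refers to the conference
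version.
\bibitem{HZ} S.~Har-Peled and T.~Zhou. Improved approximation algorithms for Tverberg
partitions. arXiv:2007.08717, 2020.
\bibitem{H08} S.~Hell. On the number of Birch partitions.
\emph{Discrete Comput. Geom.} 40:586--594, 2008.
\bibitem{J48} F.~John. Extremum problems with inequalities as subsidiary conditions. In
\emph{Studies and Essays, Courant Anniversary Volume}, 187--204. Interscience, 1948.
\bibitem{KT93} L.~G.~Khachiyan and M.~J.~Todd. On the complexity of approximating the maximal
inscribed ellipsoid for a polytope. \emph{Math. Programming} 61:137--159, 1993.
\bibitem{MS18} F.~Meunier and P.~Sarrabezolles. Colorful linear programming, Nash
equilibrium, and pivots. \emph{Discrete Appl. Math.} 240:78--91, 2018.
\bibitem{MS10} G.~L.~Miller and D.~R.~Sheehy. Approximate centerpoints with proofs.
\emph{Comput. Geom.} 43:647--654, 2010.
\bibitem{MW13} W.~Mulzer and D.~Werner. Approximating Tverberg points in linear time for any
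fixed dimension. \emph{Discrete Comput. Geom.} 50:520--535, 2013.
\bibitem{TKE} S.~P.~Tarasov, L.~G.~Khachiyan and I.~I.~Erlikh. The method of inscribed
ellipsoids. \emph{Soviet Math. Dokl.} 37:226--230, 1988.
\bibitem{T66} H.~Tverberg. A generalization of Radon's theorem.
\emph{J. London Math. Soc.} 41:123--128, 1966.
\bibitem{TV93} H.~Tverberg and S.~Vre\'cica. On generalizations of Radon's theorem and the
ham sandwich theorem. \emph{European J. Combin.} 14:259--264, 1993.
\bibitem{V96} P.~M.~Vaidya. A new algorithm for minimizing convex functions over convex sets.
\emph{Math. Programming} 73:291--341, 1996.
\end{thebibliography}

\end{document}
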